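\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Tor}{\mathbb T^N}
\newcommand{\LN}{\mathcal L^N}
\newcommand{\HN}{\mathcal H^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\res}{\,\lfloor\,}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title{Relaxation of mean curvature energies of graphs\\ and the Zhu--Chan denoising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the $L^1$ relaxation of integral functionals of the mean curvature of a graph, in any dimension and on any bounded open set. This provides the mean curvature denoising model of Zhu and Chan with a function space and with minimizers. We also characterize the periodic binary images that the model reproduces exactly: it preserves contrast, but it does not preserve corners.

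Keywords: relaxation, mean curvature, functions of bounded variation, divergence-measure fields, image denoising.

MSC2020 classification: 49J45, 49Q20, 35J93, 94A08
\end{abstract}

\section{Introduction}

Energies depending on curvature are widely used in image restoration, where they serve to correct the staircasing and the loss of contrast produced by the total variation model \cite{ROF}. Zhu and Chan \cite{ZC} proposed to regard an image $u$ as a surface, and to denoise a datum $f$ by minimizing
\begin{equation}\label{ZC}
\lambda\int_\Omega\Big|\Div\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big|\,dx+\frac12\int_\Omega|u-f|^2dx,\qquad\lambda>0.
\end{equation}
They argued, by comparing special families of functions, that this model keeps both the contrast and the corners of objects. Efficient algorithms for \eqref{ZC} and for its variants have since been developed, see \cite{BLC,ZTC,MGKR}. The continuous problem, however, has lacked a theory. The first integral has no evident meaning on the discontinuous functions that one wants to recover. It is not convex, and it does not control the $BV$ norm. To our knowledge the natural function space for \eqref{ZC}, the existence of minimizers, and the validity of the above claims against arbitrary competitors have all remained open.

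We settle these questions by relaxation. Let $N\ge2$, and let $\Omega$ be either a bounded open subset of $\R^N$ or the flat torus $\Tor$, which corresponds to periodic images. For $u\in W^{2,1}_{\rm loc}(\Omega)$ set
\begin{equation}\label{F}
F(u):=\int_\Omega\Phi(H(u))\,dx,\qquad H(u):=\Div T(\nabla u),\qquad T(\xi):=\frac{\xi}{\sqrt{1+|\xi|^2}},
\end{equation}
and for $u\in L^1(\Omega)$ set
\begin{equation}\label{Fbar}
\overline F(u):=\inf\Big\{\liminf_{n\to+\infty}F(u_n):\ u_n\in W^{2,1}_{\rm loc}(\Omega)\cap L^1(\Omega),\ u_n\to u\text{ in }L^1(\Omega)\Big\}.
\end{equation}
On the continuous density $\Phi:\R\to[0,+\infty)$ we make the following assumptions, where $1\le p<\infty$:
\begin{itemize}
\item[$(H_0)$] $\Phi$ is convex;
\item[$(H_1)_p$] $\Phi(0)=0$, and there is $C>0$ such that $\frac1C|s|^p-C\le\Phi(s)\le C(1+|s|^p)$ for all $s\in\R$.
\end{itemize}
The recession function is $\Phi^\infty(s):=\lim_{t\to+\infty}\Phi(ts)/t\in[0,+\infty]$.

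The relaxed energy is expressed through the \emph{flux} $z_u:=T(\nabla u)$, where $\nabla u$ is the approximate gradient. Write $[t]_M:=\max\{-M,\min\{t,M\}\}$. Let $X(\Omega)$ be the class of those $u\in L^1(\Omega)$ such that
\begin{itemize}
\item[$(X_1)$] $[u]_M\in BV_{\rm loc}(\Omega)$ for every $M\in\mathbb N$;
\item[$(X_2)$] $\Div z_u$ is a finite Radon measure on $\Omega$;
\item[$(X_3)$] $(z_u,D[u]_M)^c=|D^c[u]_M|$ for every $M\in\mathbb N$.
\end{itemize}
The left-hand side in $(X_3)$ is the Cantor part of Anzellotti's pairing, recalled in Section \ref{sec2}. Thus $(X_3)$ says that the flux has length one and points along the gradient wherever $u$ has a Cantor part. We orient the jump set $J_u$ by the normal $\nu_u$ pointing towards the larger value of $u$, and we denote by $z_u^+,z_u^-\in[-1,1]$ the traces of $z_u\cdot\nu_u$ from the higher and from the lower side. Decomposing $\Div z_u=(\Div^az_u)\LN+\Div^sz_u$, we define for $u\in X(\Omega)$
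\begin{equation}\label{G}
\begin{split}
G(u):={}&\int_\Omega\Phi(\Div^az_u)\,dx+\int_{J_u}K(z_u^+,z_u^-)\,d\HN\\
&+\int_{\Omega\setminus J_u}\Phi^\infty\Big(\frac{d\Div^sz_u}{d|\Div^sz_u|}\Big)\,d|\Div^sz_u|,
\end{split}
\end{equation}
where
\begin{equation}\label{K}
K(z^+,z^-):=\Phi^\infty(1-z^-)+\Phi^\infty(z^+-1).
\end{equation}
We put $G:=+\infty$ on $L^1(\Omega)\setminus X(\Omega)$.

\begin{theorem}\label{main}
Let $\Phi$ satisfy $(H_0)$ and $(H_1)_p$. Then $\overline F(u)=G(u)$ for every $u\in L^1(\Omega)$. The infimum in \eqref{Fbar} is attained by a sequence in $C^\infty(\Omega)$, and by a sequence in $C^\infty(\overline\Omega)$ if $\Omega$ is convex.
\end{theorem}

For the density $\Phi(s)=|s|$ of \eqref{ZC} the formula reads
\begin{equation}\label{G1}
G(u)=|\Div z_u|(\Omega\setminus J_u)+\int_{J_u}(2-z_u^+-z_u^-)\,d\HN,\qquad u\in X(\Omega).
\end{equation}
The jump term is caused by concentration. In crossing an edge the normal flux of a smooth approximation must rise from $z_u^-$ to $1$ and then fall to $z_u^+$. Hence curvature of both signs accumulates on $J_u$, and only the difference of the two amounts is seen by $\Div z_u$.

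Our next two results concern the relaxed form of \eqref{ZC}, namely
\begin{equation}\label{I}
I(u):=\lambda G(u)+\frac12\int_\Omega|u-f|^2dx,\qquad u\in L^2(\Omega),
\end{equation}
with $G$ as in \eqref{G1}.

\begin{theorem}\label{existence}
Let $\Omega$ be convex or $\Omega=\Tor$, and let $f\in L^2(\Omega)$, $\lambda>0$. Then $I$ has a minimizer, and $\min I$ is the infimum of \eqref{ZC} over $C^\infty(\overline\Omega)$. Every minimizing sequence of the latter problem has a subsequence converging in $L^2(\Omega)$ to a minimizer of $I$. If $\Omega=\Tor$ and $a\le f\le b$ for some constants $a,b$, then every minimizer $u$ belongs to $BV(\Tor)$ and satisfies $a\le u\le b$.
\end{theorem}

We say that a set $E\subset\Tor$ of finite perimeter is \emph{$\Lambda$-minimal} if $P(E)\le P(E')+\Lambda|E\triangle E'|$ for every measurable $E'\subset\Tor$.

\begin{theorem}\label{exact}
Let $\Omega=\Tor$ and $f=h\chi_E$, with $h>0$ and $E$ measurable. Then $f$ minimizes $I$ for some $\lambda>0$ if and only if $E$ is $\Lambda$-minimal for some $\Lambda\ge0$. In that case $f$ is the only minimizer for all
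\begin{equation}\label{lambda0}
0<\lambda<\frac{h^3}{36(\Lambda h+3)}.
\end{equation}
In particular $f$ is recovered exactly for small $\lambda$ if $\partial E$ is of class $C^{1,1}$. If $N=2$ and $E$ is a polygon, then $f$ is not a minimizer for any $\lambda>0$.
\end{theorem}

Assumption $(H_0)$ is only a convenience: without it Theorem \ref{main} holds with $\Phi$ replaced by its convex envelope (Theorem \ref{nonconvex}).

The works closest to Theorem \ref{main} are the following. Dai, Trudinger and Wang \cite{DTW} defined the mean curvature measure of a subsolution of the minimal surface equation, and proved smooth approximation and weak continuity in that class. There the curvature has one sign, so the cancellation described above does not occur. Leonardi and Comi \cite{LC} introduced $BV$ solutions of $H(u)=\mu$ for signed measures $\mu$. Their bounded solutions turn out to be the bounded $BV$ functions for which \eqref{G1} is finite and reduces to $|\Div z_u|(\Omega)$, see Remark \ref{remLC}. In dimension one, a class of second order restoration energies including some curvature functionals was relaxed by Dal Maso, Fonseca, Leoni and Morini \cite{DFLM}. For curvature integrated with respect to the area of the graph or of the level sets, which leads to different functionals, we refer to \cite{AM,DGR,MS}.

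In the lower bound we identify the flux by the blow-up method of Fonseca and M\"uller \cite{FM}, using truncated test functions as in \cite{BM}. The upper bound cannot be based on convolution, since $G$ controls neither the Hessian nor the shape of the jump set. We regularize instead by solving a capillarity equation, and we estimate the curvature of the solution by an inequality of Kato type. The idea that a resolvent decreases convex integrals of the operator comes from the theory of completely accretive operators of B\'enilan and Crandall \cite{BC}; see \cite{ACMbook} for operators with linear growth. What is needed here is a version of that inequality for functions outside the domain of the operator, and it produces exactly the density $K$.

Section \ref{sec2} fixes the notation and collects auxiliary results, and Section \ref{sec3} deals with the densities $\Phi$ and $K$. Theorem \ref{main} is proved in Section \ref{sec4}, and Theorems \ref{existence} and \ref{exact} in Section \ref{sec5}. Nonconvex densities are treated in the Appendix.

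\section{Notation and auxiliary results}\label{sec2}

The matrix $DT(\xi)$ is symmetric, with eigenvalues in $(0,1]$. Consequently, for all $\xi,\eta\in\R^N$,
\begin{equation}\label{T}
(T(\xi)-T(\eta))\cdot(\xi-\eta)\ge|T(\xi)-T(\eta)|^2.
\end{equation}
Moreover $|T(\xi)|<1$ and $T(\xi)\cdot\xi\ge\max\{|\xi|-1,0\}$.

For $w\in BV_{\rm loc}(\Omega)$ we follow the notation of \cite{AFP}. Thus $S_w$ is the approximate discontinuity set, $\tilde w$ the approximate limit, $w^*$ the precise representative, and $w^\pm$ are the one-sided traces on an oriented rectifiable set. We recall that $\HN(S_w\setminus J_w)=0$. The measure $D^cw$ vanishes on sets that are $\sigma$-finite for $\HN$, and on $\tilde w^{-1}(Z)$ whenever $Z\subset\R$ is negligible. For Lipschitz $\theta:\R\to\R$ one has
\begin{equation}\label{chain}
\nabla\theta(w)=\theta'(w)\nabla w,\qquad D^c\theta(w)=\theta'(\tilde w)D^cw,
\end{equation}
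see \cite[Proposition 3.92 and Theorem 3.99]{AFP}.

A function $u\in L^1(\Omega)$ satisfying $(X_1)$ is approximately differentiable a.e., and $\nabla[u]_M=\chi_{\{|u|<M\}}\nabla u$ a.e. \cite[Theorem 4.34]{AFP}. We set $J_u:=\bigcup_MJ_{[u]_M}$. This set is countably $\HN$-rectifiable, and we orient it so that $[u]_M^+>[u]_M^-$ on $J_{[u]_M}$ for every $M$.

The next proposition gathers known facts on divergence-measure fields \cite{Anz,CF,ACM}. In this form they are contained in \cite[Section 2, Proposition 3.1 and Theorem 3.3]{CDC}.

\begin{proposition}\label{DM}
Let $z:\Omega\to\R^N$ be measurable, with $|z|\le1$ and $\Div z$ a Radon measure, and let $w\in BV_{\rm loc}(\Omega)\cap L^\infty(\Omega)$.
\begin{itemize}
\item[i)] We have $|\Div z|\ll\HN$. The pairing $(z,Dw):=\Div(wz)-w^*\Div z$ is a Radon measure, $|(z,Dw)|\le|Dw|$, and its absolutely continuous part is $z\cdot\nabla w\,\LN$.
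\item[ii)] On an oriented countably $\HN$-rectifiable set $\Sigma\subset\Omega$ the field $z$ has normal traces $z^\pm$ with values in $[-1,1]$, and
\[
\Div(wz)\res\Sigma=(w^+z^+-w^-z^-)\,\HN\res\Sigma.
\]
\item[iii)] If $D\subset\subset\Omega$ is a smooth open set with outer normal $\nu_D$, then
\[
\Div(wz)(D)=\int_{\partial D}w_D\,z_D\,d\HN,
\]
where $w_D$ and $z_D\in[-1,1]$ are the traces of $w$ and of $z\cdot\nu_D$ from inside $D$.
\end{itemize}
\end{proposition}

The Cantor part $(z,Dw)^c$ is the restriction of $(z,Dw)$ to any Lebesgue negligible Borel subset of $\Omega\setminus S_w$ carrying $D^cw$. It depends linearly on $w$. By i), the measure
\[
\delta_z(w):=|D^cw|-(z,Dw)^c
\]
is nonnegative, and $(X_3)$ means that $\delta_{z_u}([u]_M)=0$.

\begin{lemma}\label{defect}
Let $z,w$ be as in Proposition \ref{DM}, and let $\theta$ be Lipschitz and nondecreasing. Then
\begin{itemize}
\item[i)] $\delta_z(w-v)=\delta_z(w)$ for every bounded smooth $v$;
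\item[ii)] $\delta_z(\theta(w))\le\Lip(\theta)\,\delta_z(w)$;
\item[iii)] if $\theta$ is affine with slope $k$ on an interval $A$, then $\delta_z(\theta(w))=k\,\delta_z(w)$ on $\{\tilde w\in A\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Item i) is clear. Let $L:=\Lip(\theta)$. By \eqref{chain},
\[
|D^c\theta(w)|+|D^c(Lw-\theta(w))|=L|D^cw|.
\]
Therefore $\delta_z(\theta(w))+\delta_z(Lw-\theta(w))=L\delta_z(w)$, which gives ii). Finally, $D^c(\theta(w)-kw)$ vanishes on $\{\tilde w\in A\}$ by \eqref{chain}. Hence so does $(z,D(\theta(w)-kw))^c$, and iii) follows.
\end{proof}

We shall use two classical results on the capillarity equation. The first is due to Gerhardt \cite{Ge}. For the second see \cite{Ko} and the references therein.

\begin{theorem}\label{capillary}
Let $D\subset\R^N$ be a smooth bounded open set and let $\Psi\in C^\infty(\R^N\times\R)$.
\begin{itemize}
\item[i)] If $\partial_t\Psi\ge c>0$ and $\kappa\in C^\infty(\partial D)$ satisfies $|\kappa|<1$, then there is $v\in C^\infty(\overline D)$ with $H(v)=\Psi(x,v)$ in $D$ and $T(\nabla v)\cdot\nu_D=\kappa$ on $\partial D$.
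\item[ii)] If $\partial_t\Psi\ge0$ and $v$ is a bounded smooth solution of $H(v)=\Psi(x,v)$ in a ball, then $|\nabla v|$ at the centre is bounded in terms of $\Psi$, of the ball and of $\sup|v|$.
\end{itemize}
\end{theorem}

Our recovery sequences will solve
\begin{equation}\label{eq}
H(v)=\gamma\Big(\frac{v-g}\tau\Big),\qquad\gamma(r):=r\,(1+r^2)^{\frac{1-p}{2p}},
\end{equation}
where $\tau>0$ and $g$ is smooth. The function $\gamma$ is odd and grows like $|r|^{1/p}$, and it is the identity when $p=1$. Its derivative satisfies
\begin{equation}\label{gammaprime}
0<\gamma'(r)\le(1+r^2)^{\frac{1-p}{2p}}.
\end{equation}

\begin{lemma}\label{solve}
Let $\tau>0$.
\begin{itemize}
\item[i)] For $g\in C^\infty(\Tor)$, equation \eqref{eq} has a solution $v\in C^\infty(\Tor)$.
\item[ii)] Let $g\in C_c^\infty(\R^N)$, and let $D$, $\kappa$ be as in Theorem \ref{capillary}. Then \eqref{eq} has a solution $v\in C^\infty(\overline D)$ with $T(\nabla v)\cdot\nu_D=\kappa$. On a fixed compact set, $v$ and its derivatives are bounded independently of $\kappa$ and of $D$, as long as $D$ contains a fixed neighbourhood of that set.
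\end{itemize}
\end{lemma}

\begin{proof}
i) The maximum principle gives $\|v\|_\infty\le\|g\|_\infty$. The derivative $w:=\partial_ev$ in a direction $e$ solves
\[
\Div(DT(\nabla v)\nabla w)=\tau^{-1}\gamma'\big((v-g)/\tau\big)(w-\partial_eg),
\]
so that $\|\nabla v\|_\infty\le\|\nabla g\|_\infty$. The De Giorgi--Nash and Schauder estimates \cite{GT} then bound all derivatives. Since $\gamma'>0$, the linearized operator is invertible. The continuity method applied to the data $tg$, $0\le t\le1$, yields a solution.

ii) We compare with hemispheres, following \cite{CoF}. Let $B_R(x_0)\subset D$ and $b(x):=-\sqrt{R^2-|x-x_0|^2}$, so that $H(b)=N/R$. Let $v\in C^\infty(\overline D)$ solve \eqref{eq}. Since $b$ has infinite slope on the sphere, the maximum of $v-b$ over the closed ball is attained at an interior point. There $H(v)\le N/R$, that is, $v\le g+\tau r_R$ with $r_R:=\gamma^{-1}(N/R)$. Arguing in the same way for $-v$, we find
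\begin{equation}\label{sup}
|v|\le\|g\|_\infty+\tau r_R+R\qquad\text{on }B_R(x_0).
\end{equation}
Choose $R$ so small that $D$ is a union of balls of radius $R$, and set $R_0:=r_R+(2\|g\|_\infty+R)/\tau$. Modify $\gamma$ outside $[-R_0,R_0]$ into an odd smooth function whose derivative is bounded from below by a positive constant. Theorem \ref{capillary} i) solves the modified problem. The proof of \eqref{sup} applies to this solution and gives $|v-g|\le\tau R_0$, so $v$ solves \eqref{eq}. The interior bounds follow from \eqref{sup}, Theorem \ref{capillary} ii) and the estimates in \cite{GT}.
\end{proof}

\section{The energy densities}\label{sec3}

From now on, except in the Appendix, $\Phi$ satisfies $(H_0)$ and $(H_1)_p$. Unless otherwise stated, $C$ denotes a constant depending only on $\Phi$ and $p$.

\subsection{The bulk density}

Set $c_\pm:=\Phi^\infty(\pm1)$. These numbers are positive. They are finite if $p=1$ and infinite if $p>1$. The conjugate function $\Phi^*$ is nonnegative, and it is finite on $(-c_-,c_+)$. Moreover
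\begin{equation}\label{dual}
\Phi(s)=\sup_{-c_-<t<c_+}\{ts-\Phi^*(t)\},\qquad ts\le\Phi^\infty(s)\ \text{ if }\Phi^*(t)<+\infty.
\end{equation}
For $k\in\mathbb N$ let
\[
\Phi_k(s):=\min_{t\in\R}\Big\{\Phi(t)+\frac k2|s-t|^2\Big\},\qquad\beta_k(r):=\Phi_k'\big(\gamma([r]_k)\big).
\]
The Moreau envelopes $\Phi_k$ are convex, nonnegative and of class $C^{1,1}$. They vanish at $0$ and increase to $\Phi$. Hence $\beta_k$ is Lipschitz, nondecreasing and constant on each component of $\{|r|\ge k\}$, and $r\beta_k(r)\ge0$.

\begin{proposition}\label{bulkdensity}
The function $\Phi^*\circ\beta_k$ is bounded, and for all $r,r'\in\R$ and $k\in\mathbb N$
\begin{gather}
\beta_k(r)\gamma(r')\ge\Phi_k\big(\gamma([r]_k)\big)+\Phi^*(\beta_k(r))-C|r-r'|,\label{b1}\\
|\Phi(\gamma(r))-\Phi(\gamma(r'))|\le C|r-r'|,\qquad|r|\le C\big(1+\Phi(\gamma(r))\big).\label{b2}
\end{gather}
\end{proposition}

\begin{proof}
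Integrating \eqref{gammaprime}, and using $\frac1p-1>-1$, we get
\[
|\gamma(r)-\gamma(r')|\le C(1+|r|+|r'|)^{\frac1p-1}|r-r'|.
\]
It follows that
\begin{equation}\label{b3}
(1+|\gamma(r)|+|\gamma(r')|)^{p-1}|\gamma(r)-\gamma(r')|\le C|r-r'|.
\end{equation}
By convexity and $(H_1)_p$, the slopes of $\Phi$ and of $\Phi_k$ at $s$ are bounded by $C(1+|s|)^{p-1}$. Thus \eqref{b3} gives the first inequality in \eqref{b2}, as well as
\[
|\beta_k(r)||\gamma(r)-\gamma(r')|\le C|r-r'|.
\]
The second inequality in \eqref{b2} follows from $(H_1)_p$ and the growth of $\gamma$. Finally, $\Phi_k\le\Phi$ implies $\Phi_k^*\ge\Phi^*$, so Fenchel's identity yields
\[
\beta_k(r)\gamma(r)\ge\beta_k(r)\gamma([r]_k)\ge\Phi_k\big(\gamma([r]_k)\big)+\Phi^*(\beta_k(r)).
\]
This proves \eqref{b1} and the boundedness of $\Phi^*\circ\beta_k$.
\end{proof}

\subsection{The surface density}

With the convention $\infty\cdot0=0$, for $z^\pm\in[-1,1]$ we have
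\begin{equation}\label{Kc}
K(z^+,z^-)=c_+(1-z^-)+c_-(1-z^+).
\end{equation}
The height of the jump does not appear. If $p>1$, then $G(u)$ is finite exactly when $u\in X(\Omega)$, $\Div z_u\in L^p(\Omega)$ and $z_u^\pm=1$ on $J_u$. In that case $G(u)=\int_\Omega\Phi(\Div z_u)\,dx$. Jumps are therefore still allowed, but the graph must be vertical on both of their sides.

\begin{remark}\label{examples}
{\rm Let $\Phi(s)=|s|$.
\begin{itemize}
\item[i)] If $u=h\chi_E$ with $h\ne0$, then $z_u=0$ and $G(u)=2P(E;\Omega)$.
\item[ii)] The domain of $G$ is not contained in $BV_{\rm loc}$. For instance, $u(x)=|x_1|^{-1/2}$ has finite energy on $(-1,1)^N$.
\item[iii)] Let $c$ be the Cantor--Vitali function and $\Omega=(0,1)^N$. The function $c(x_1)$ violates $(X_3)$, so its energy is infinite. Cantor parts do occur, nevertheless. If $d$ is the distance from the Cantor set, then $d^{-1/3}$ is integrable. The function $u(x):=c(x_1)+\int_0^{x_1}d^{-1/3}dt$ has flux $(1+d(x_1)^{2/3})^{-1/2}e_1$. This field is continuous, belongs to $W^{1,1}$ and equals $e_1$ on the support of $D^cu$. Hence $G(u)<+\infty$.
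\end{itemize}}
\end{remark}

\section{Main result: the relaxed energy}\label{sec4}

\subsection{Lower semicontinuity}

Given $u_n\in W^{2,1}_{\rm loc}(\Omega)$, we write $z_n:=T(\nabla u_n)$ and $H_n:=\Div z_n$. If $\theta$ is bounded, Lipschitz and nondecreasing, then
\begin{equation}\label{leibniz}
\Div(\theta(u_n)z_n)-\theta(u_n)H_n=z_n\cdot\nabla\theta(u_n)\ge|\nabla\theta(u_n)|-\Lip(\theta).
\end{equation}
The following compactness property is proved as in \cite[Theorem 3.1]{DTW}.

\begin{lemma}\label{compact}
Let $\{u_n\}\subset W^{2,1}_{\rm loc}(\Omega)$ be bounded in $L^1(\Omega)$, with $\sup_nF(u_n)<+\infty$. Then a subsequence converges a.e.\ to a function $u\in L^1(\Omega)$ satisfying $(X_1)$.
\end{lemma}

\begin{proof}
By $(H_1)_p$, the sequence $\{H_n\}$ is bounded in $L^1(\Omega)$. Take $\theta=[\,\cdot\,]_M$ in \eqref{leibniz} and test with $\varphi\in C_c^\infty(\Omega;[0,1])$. This gives
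\[
\int_\Omega\varphi|\nabla[u_n]_M|\,dx\le M\big(\|H_n\|_{L^1}+\|\nabla\varphi\|_{L^1}\big)+|\Omega|.
\]
We conclude by compactness in $BV_{\rm loc}$, a diagonal argument in $M$, and Fatou's lemma.
\end{proof}

\begin{theorem}\label{lower}
If $u_n\in W^{2,1}_{\rm loc}(\Omega)$ and $u_n\to u$ in $L^1(\Omega)$, then
\[
\liminf_{n\to+\infty}F(u_n)\ge G(u).
\]
\end{theorem}

\begin{proof}
We may suppose that the lower limit is a finite limit and that $u_n\to u$ a.e. By Lemma \ref{compact}, $u$ satisfies $(X_1)$. Put $z:=z_u$. Passing to a subsequence, we have
\[
\Phi(H_n)\LN\overset*\rightharpoonup\mu,\qquad|H_n|\LN\overset*\rightharpoonup\alpha,\qquad|z_n-z|^2\overset*\rightharpoonup\omega\ \text{ in }L^\infty(\Omega),
\]
where $\mu$ and $\alpha$ are finite nonnegative Radon measures on $\Omega$. Since $\mu(\Omega)\le\lim_nF(u_n)$, it suffices to show that $u\in X(\Omega)$ and $\mu(\Omega)\ge G(u)$.

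\medskip\noindent\textbf{Convergence of the fluxes.} We claim that $\omega=0$. Almost every $x_0$ is a point of approximate differentiability of $u$, a Lebesgue point of $z$ and of $\omega$, and a point at which $\alpha$ has finite density. Fix such a point, and set
\[
\ell(x):=u(x_0)+\nabla u(x_0)\cdot(x-x_0),\qquad z_0:=T(\nabla\ell)=z(x_0),\qquad B_\rho:=B_\rho(x_0).
\]
Let $\e>0$. Choose $\varphi\in C_c^\infty(B_{2\rho};[0,1])$ with $\varphi=1$ on $B_\rho$ and $|\nabla\varphi|\le2/\rho$. We test the equation $\Div(z_n-z_0)=H_n$ with $\varphi\,[u_n-\ell]_{\e\rho}$. By \eqref{T},
\[
\int_{B_\rho\cap\{|u_n-\ell|<\e\rho\}}|z_n-z_0|^2dx\le\e\rho\int_{B_{2\rho}}|H_n|\,dx+4\e|B_{2\rho}|.
\]
On the rest of $B_\rho$ we use $|z_n-z_0|^2\le4$. Letting $n\to+\infty$, we obtain
\[
\frac12\int_{B_\rho}\omega\,dx\le\e\rho\,\alpha(\overline B_{2\rho})+4\e|B_{2\rho}|+4\big|B_\rho\cap\{|u-\ell|\ge\e\rho\}\big|+\int_{B_\rho}|z-z_0|^2dx.
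\]
Dividing by $|B_\rho|$ and letting $\rho\to0$ gives $\omega(x_0)\le2^{N+3}\e$. This proves the claim.

Therefore $z_n\to z$ in $L^2(\Omega;\R^N)$ and $H_n\LN\overset*\rightharpoonup\Div z$. In particular $|\Div z|\le\alpha$, and $(X_2)$ holds.

Now let $\theta:\R\to[0,1]$ be Lipschitz, nondecreasing, and locally constant outside a bounded interval. Along a further subsequence, depending on $\theta$, the measures $\theta(u_n)H_n\LN$ converge weakly$^*$ to a measure $\sigma_\theta$ with $|\sigma_\theta|\le\alpha$. By \eqref{leibniz} and the lower semicontinuity of the variation,
\begin{equation}\label{key}
\Div(\theta(u)z)-\sigma_\theta\ge|D\theta(u)|-\Lip(\theta)\LN
\end{equation}
as measures on $\Omega$.

\medskip\noindent\textbf{Cantor part.} Let $M,k\in\mathbb N$ and $w:=[u]_M$. Let $S\subset\Omega\setminus S_w$ be a Lebesgue negligible Borel set carrying $D^cw$. For each integer $j$ with $-Mk\le j<Mk$ define
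\[
\theta_j(t):=\min\{1,\max\{0,kt-j\}\},\qquad S_j:=S\cap\{j/k\le\tilde w<(j+1)/k\}.
\]
Then $\theta_j(u)=\theta_j(w)$. Restricting \eqref{key} to $S$ and using the definition of the pairing, we find
\[
\delta_z(\theta_j(w))\le\big(\theta_j(\tilde w)\Div z-\sigma_{\theta_j}\big)\res S\le2\alpha.
\]
By Lemma \ref{defect} iii), this implies $k\,\delta_z(w)(S_j)\le2\alpha(S_j)$. The sets $S_j$ are disjoint and their union carries $D^cw$. Hence $\delta_z(w)(\Omega)\le2\alpha(\Omega)/k$. Since $k$ is arbitrary, $(X_3)$ holds and $u\in X(\Omega)$.

\medskip\noindent\textbf{Bulk part.} For $t\in(-c_-,c_+)$ the inequality $\Phi(H_n)\ge tH_n-\Phi^*(t)$ passes to the limit and gives
\[
\mu\ge t\Div z-\Phi^*(t)\LN.
\]
We separate the absolutely continuous and the singular parts, and take the supremum over rational $t$. By \eqref{dual},
\begin{equation}\label{lbulk}
\mu\ge\Phi(\Div^az)\LN+\Phi^\infty\Big(\frac{d\Div^sz}{d|\Div^sz|}\Big)|\Div^sz|.
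\end{equation}

\medskip\noindent\textbf{Jump part.} The set $J_u$ is the union of the countably many sets
\[
\Sigma:=\{x\in J_{[u]_M}:\ [u]_M^-(x)\le s,\ [u]_M^+(x)\ge t\},
\]
where $M\in\mathbb N$ and $s,t$ are rationals with $-M<s<t<M$. Fix one of these sets. Let $\theta$ be equal to $0$ on $(-\infty,s]$, equal to $1$ on $[t,+\infty)$, and affine on $[s,t]$. The traces of $\theta(u)$ on $\Sigma$ are $1$ and $0$. By Proposition \ref{DM} ii), the following identities hold on $\Sigma$:
\[
\Div(\theta(u)z)=z^+\HN,\qquad\Div z=(z^+-z^-)\HN,\qquad|D\theta(u)|=\HN.
\]
Thus \eqref{key} yields
\begin{equation}\label{split}
-\sigma_\theta\ge(1-z^+)\HN,\qquad\Div z-\sigma_\theta\ge(1-z^-)\HN\qquad\text{on }\Sigma.
\end{equation}
Let $0<a<c_+$ and $0<b<c_-$. We write $\Phi=(1-\theta(u_n))\Phi+\theta(u_n)\Phi$ and apply Fenchel's inequality to each term:
\[
\Phi(H_n)\ge a(1-\theta(u_n))H_n-b\,\theta(u_n)H_n-\Phi^*(a)-\Phi^*(-b).
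\]
Passing to the limit, restricting to $\Sigma$ and using \eqref{split}, we obtain
\[
\mu\res\Sigma\ge\big(a(1-z^-)+b(1-z^+)\big)\HN\res\Sigma.
\]
Let $a\uparrow c_+$ and $b\uparrow c_-$. By \eqref{Kc} and the arbitrariness of $\Sigma$, we have $\mu\res J_u\ge K(z^+,z^-)\HN\res J_u$. Adding the restriction of \eqref{lbulk} to $\Omega\setminus J_u$ gives $\mu(\Omega)\ge G(u)$.
\end{proof}

\subsection{Upper bound}

The next lemma compares an arbitrary function of finite energy with a smooth one.

\begin{lemma}\label{kato}
Let $G(u)<+\infty$ and $z:=z_u$. Let $D\subset\subset\Omega$ be a smooth open set and $v\in C^\infty(\overline D)$. Let $\beta$ be Lipschitz, nondecreasing, and locally constant outside a bounded interval, with $\Phi^*\circ\beta$ bounded. Then $\zeta:=\beta(v-u)$ satisfies
\[
\int_D\zeta H(v)\,dx\le G(u)+\int_D\Phi^*(\zeta)\,dx+\|\beta\|_\infty\int_{\partial D}|T(\nabla v)\cdot\nu_D-z_D|\,d\HN.
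\]
If $\Omega=\Tor$ we may take $D=\Tor$, and the last term is absent.
\end{lemma}

\begin{proof}
Extend $v$ to a bounded smooth function on $\Omega$, and set $y:=T(\nabla v)$. Choose $M$ so large that $\beta$ is locally constant on $\{|t|>M-\|v\|_\infty-1\}$. With $w:=[u]_M$ we then have $\zeta=\beta(v-w)$. Thus $\zeta\in BV_{\rm loc}(\Omega)\cap L^\infty(\Omega)$, and $J_\zeta\subset J_u$ up to an $\HN$-negligible set. We estimate from below the measure
\[
m:=\Div\big(\zeta(y-z)\big)=\zeta H(v)\LN-\zeta^*\Div z+y\cdot D\zeta-(z,D\zeta).
\]

\medskip\noindent\textbf{Bulk part.} The absolutely continuous part of $y\cdot D\zeta-(z,D\zeta)$ has density $(y-z)\cdot\nabla\zeta$. This density vanishes a.e.\ on $\{|u|\ge M\}$. On $\{|u|<M\}$ it equals
\[
\beta'(v-u)\big(T(\nabla v)-T(\nabla u)\big)\cdot(\nabla v-\nabla u),
\]
which is nonnegative by \eqref{T}.

\medskip\noindent\textbf{Cantor part.} The function $-\zeta$ is a nondecreasing Lipschitz function of $w-v$. By $(X_3)$ and Lemma \ref{defect} i) and ii), we have $\delta_z(-\zeta)=0$. This means that $-(z,D\zeta)^c=|D^c\zeta|$. Since $|y|\le1$, it follows that $y\cdot D^c\zeta-(z,D\zeta)^c\ge0$.

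The values of $\zeta^*$ outside $J_u$ are values of $\beta$, so $\Phi^*$ is finite at them. Combining the last two steps with Fenchel's inequality and \eqref{dual}, we obtain
\begin{align*}
m(D\setminus J_u)&\ge\int_D\zeta H(v)\,dx-\int_{D\setminus J_u}\zeta^*\,d\Div z\\
&\ge\int_D\big(\zeta H(v)-\Phi^*(\zeta)-\Phi(\Div^az)\big)dx\\
&\qquad-\int_{D\setminus J_u}\Phi^\infty\Big(\frac{d\Div^sz}{d|\Div^sz|}\Big)d|\Div^sz|.
\end{align*}

\medskip\noindent\textbf{Jump part.} On $J_u$ we have $\zeta^\pm=\beta(v-w^\pm)$, so $\zeta^+\le\zeta^-$. Also $y\cdot\nu_u\le1$. By Proposition \ref{DM} ii) and \eqref{dual}, the density of $m\res J_u$ with respect to $\HN$ satisfies
\begin{align*}
(\zeta^+-\zeta^-)\,y\cdot\nu_u-\zeta^+z^++\zeta^-z^-&\ge-\zeta^-(1-z^-)-\zeta^+(z^+-1)\\
&\ge-K(z^+,z^-).
\end{align*}

Adding the estimates on $D\setminus J_u$ and on $D\cap J_u$, we get
\[
m(D)\ge\int_D\big(\zeta H(v)-\Phi^*(\zeta)\big)dx-G(u).
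\]
By Proposition \ref{DM} iii), $m(D)=\int_{\partial D}\zeta_D(y\cdot\nu_D-z_D)\,d\HN$. If $D=\Tor$, then $m(D)=0$. In both cases the lemma follows.
\end{proof}

\begin{theorem}\label{upper}
Let $G(u)<+\infty$, $\tau>0$ and $g\in C_c^\infty(\Omega)$, and put $\eta:=\|g-u\|_{L^1}/\tau$. Then \eqref{eq} has a solution $v\in C^\infty(\Omega)$ such that
\begin{equation}\label{rec}
F(v)\le G(u)+C\eta,\qquad\|v-u\|_{L^1}\le C\tau\big(|\Omega|+G(u)+\eta\big).
\end{equation}
\end{theorem}

\begin{proof}
\textbf{Step 1.} Suppose first that $\Omega\subset\R^N$. Let $D_j\subset\subset\Omega$ be an increasing sequence of smooth open sets whose union is $\Omega$. Since the trace $z_{D_j}$ of $z_u$ takes values in $[-1,1]$, we can choose $\kappa_j\in C^\infty(\partial D_j)$ with
\[
|\kappa_j|<1,\qquad\int_{\partial D_j}|\kappa_j-z_{D_j}|\,d\HN\le\frac1j.
\]
Let $v_j$ be the solution given by Lemma \ref{solve} ii) for $D_j$ and $\kappa_j$. Up to a subsequence, $v_j$ converges locally uniformly, with all its derivatives, to a solution $v\in C^\infty(\Omega)$ of \eqref{eq}. If $\Omega=\Tor$, we take $D_j:=\Tor$ and let $v_j:=v$ be given by Lemma \ref{solve} i).

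\medskip\noindent\textbf{Step 2.} Set $r_j:=(v_j-u)/\tau$ and $r_j':=(v_j-g)/\tau$. Then $H(v_j)=\gamma(r_j')$ and $\|r_j-r_j'\|_{L^1(D_j)}\le\eta$. Lemma \ref{kato}, applied with $\beta(t):=\beta_k(t/\tau)$, gives
\[
\int_{D_j}\beta_k(r_j)\gamma(r_j')\,dx\le G(u)+\int_{D_j}\Phi^*(\beta_k(r_j))\,dx+\frac{\|\beta_k\|_\infty}j.
\]
We insert \eqref{b1} and cancel the finite integral of $\Phi^*(\beta_k(r_j))$. This leaves
\[
\int_{D_j}\Phi_k\big(\gamma([r_j]_k)\big)dx\le G(u)+C\eta+\frac{\|\beta_k\|_\infty}j.
\]
Let $j\to+\infty$ and then $k\to+\infty$. By Fatou's lemma,
\[
\int_\Omega\Phi\Big(\gamma\Big(\frac{v-u}\tau\Big)\Big)dx\le G(u)+C\eta.
\]
Since $H(v)=\gamma((v-g)/\tau)$, the two inequalities in \eqref{rec} follow from the two inequalities in \eqref{b2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{lower} gives $\overline F\ge G$. Conversely, let $G(u)<+\infty$. Apply Theorem \ref{upper} with data $g_\tau$ such that $\|g_\tau-u\|_{L^1}\le\tau^2$. As $\tau\to0$, the resulting functions $v_\tau\in C^\infty(\Omega)$ converge to $u$ in $L^1(\Omega)$, and $\limsup F(v_\tau)\le G(u)$.

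If $\Omega$ is convex, we may assume that $0\in\Omega$. For $v\in C^\infty(\Omega)\cap L^1(\Omega)$ and $0<\rho<1$, the function $v^\rho(x):=v(\rho x)/\rho$ belongs to $C^\infty(\overline\Omega)$, and $H(v^\rho)(x)=\rho H(v)(\rho x)$. Since $\Phi(\rho s)\le\Phi(s)$, we have
\begin{equation}\label{dilate}
F(v^\rho)\le\rho^{-N}F(v).
\end{equation}
Moreover $v^\rho\to v$ in $L^1(\Omega)$ as $\rho\to1$. A diagonal argument completes the proof.
\end{proof}

\begin{remark}\label{remLC}
{\rm For $\Phi(s)=|s|$, Proposition \ref{DM} ii) turns \eqref{G1} into
\[
G(u)=|\Div z_u|(\Omega)+2\int_{J_u}\big(1-\max\{z_u^+,z_u^-\}\big)\,d\HN.
\]
Let $u\in BV(\Omega)\cap L^\infty(\Omega)$. We split the pairing identity in \cite[Definition 1.1]{LC} into its absolutely continuous, Cantor and jump parts. This shows that $u$ is a weak solution of $H(u)=\mu$ in that sense if and only if $u\in X(\Omega)$, $\Div z_u=\mu$ and $\max\{z_u^+,z_u^-\}=1$ on $J_u$. By Theorem \ref{main} and the convergence of the fluxes, this happens exactly when $u$ is the $L^1$ limit of smooth functions $u_n$ with $H(u_n)\LN\overset*\rightharpoonup\mu$ and $\int_\Omega|H(u_n)|\,dx\to|\mu|(\Omega)$.}
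\end{remark}

\section{Main results: the denoising problem}\label{sec5}

In this section $\Phi(s)=|s|$, so that \eqref{eq} becomes $v-\tau H(v)=g$.

\subsection{Existence of minimizers}

\begin{proof}[Proof of Theorem \ref{existence}]
\textbf{Step 1.} We show that every $u\in L^2(\Omega)$ with $G(u)<+\infty$ has a recovery sequence in $C^\infty(\overline\Omega)$ that converges in $L^2(\Omega)$. Choose $g_\tau\in C_c^\infty(\Omega)$ with $\|g_\tau-u\|_{L^2}\le\tau^2$, and let $v_\tau$ be given by Theorem \ref{upper}. Then $v_\tau\to u$ in $L^1(\Omega)$ and $\limsup F(v_\tau)\le G(u)$. Test the equation with $\varphi^2v_\tau$, where $\varphi\in C_c^\infty(\Omega)$. Since $T(\xi)\cdot\xi\ge0$ and $|T|\le1$, we get
\[
\|\varphi v_\tau\|_{L^2}\le\|\varphi g_\tau\|_{L^2}+2\tau\|\nabla\varphi\|_{L^2}.
\]
Hence $\varphi v_\tau$ converges to $\varphi u$ weakly in $L^2$, and the norms converge as well. So $v_\tau\to u$ in $L^2_{\rm loc}(\Omega)$.

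On the torus this proves the claim. If $\Omega$ is convex, then for fixed $\rho<1$ the dilated functions $v_\tau^\rho$ converge to $u^\rho$ in $L^2(\Omega)$. Since $u^\rho\to u$ in $L^2(\Omega)$ as $\rho\to1$, the claim follows from \eqref{dilate} by a diagonal argument.

\medskip\noindent\textbf{Step 2.} By Step 1, and since $G=F$ on smooth functions, $\inf I$ equals the infimum of \eqref{ZC} over $C^\infty(\overline\Omega)$. Let $\{u_n\}$ be a minimizing sequence for the latter problem. It is bounded in $L^2(\Omega)$. By Lemma \ref{compact}, a subsequence converges a.e.\ to some $u$, and hence also in $L^1(\Omega)$ and weakly in $L^2(\Omega)$. Theorem \ref{lower} then shows that $I(u)\le\inf I$. Both terms of the energy are lower semicontinuous along the subsequence, and their sum converges to $I(u)$. Therefore $\|u_n-f\|_{L^2}\to\|u-f\|_{L^2}$, and the convergence is strong.

\medskip\noindent\textbf{Step 3.} Let $\Omega=\Tor$, let $v$ be smooth and let $t$ be a regular value of $v$. The Lipschitz function $\min\{v,t\}$ has flux $\chi_{\{v<t\}}T(\nabla v)$. By \eqref{G1} and the divergence theorem on $\{v>t\}$,
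\begin{align*}
G(\min\{v,t\})&=\int_{\{v<t\}}|H(v)|\,dx+\int_{\{v=t\}}|T(\nabla v)|\,d\HN\\
&=\int_{\{v<t\}}|H(v)|\,dx-\int_{\{v>t\}}H(v)\,dx\le F(v).
\end{align*}
The functional $G=\overline F$ is lower semicontinuous in $L^1$. Using recovery sequences and Sard's theorem, we deduce that $G(\min\{u,t\})\le G(u)$ for all $u$ and $t$. By symmetry the same holds for $\max\{u,t\}$.

Suppose now that $a\le f\le b$. Truncating a minimizer $u$ at the levels $a$ and $b$ does not increase $G$. It strictly decreases the fidelity term unless $a\le u\le b$. Hence $a\le u\le b$, and $(X_1)$ gives $u\in BV(\Tor)$.
\end{proof}

\subsection{Exact recovery}

\begin{proof}[Proof of Theorem \ref{exact}]
Suppose that $f$ minimizes $I$. By Remark \ref{examples} i), $E$ has finite perimeter. Comparing $f$ with $h\chi_{E'}$ gives
\[
2\lambda P(E)\le2\lambda P(E')+\frac{h^2}2|E\triangle E'|.
\]
Thus $E$ is $\Lambda$-minimal with $\Lambda=h^2/(4\lambda)$.

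Conversely, let $E$ be $\Lambda$-minimal and let $u\in C^\infty(\Tor)$. Set
\[
A:=\{h/3<u<2h/3\},\qquad B:=\{|u-f|\ge h/3\}.
\]
Then $A\subset B$ and $|B|\le9h^{-2}\|u-f\|_{L^2}^2$. Moreover $\{u>t\}\triangle E\subset B$ for $h/3<t<2h/3$. Let $\theta(t):=[6t/h-3]_1$. Integrating by parts and using the coarea formula, we get
\begin{align*}
F(u)&\ge-\int_{\Tor}\theta(u)H(u)\,dx=\frac6h\int_AT(\nabla u)\cdot\nabla u\,dx\\
&\ge\frac6h\int_{h/3}^{2h/3}P(\{u>t\})\,dt-\frac6h|A|\ \ge\ 2P(E)-\Big(2\Lambda+\frac6h\Big)|B|.
\end{align*}
By Step 1 of the preceding proof, it follows that
\[
G(u)\ge G(f)-\frac{18(\Lambda h+3)}{h^3}\|u-f\|_{L^2}^2\qquad\text{for all }u\in L^2(\Tor).
\]
Under \eqref{lambda0} this gives $I(u)>I(f)$ for every $u\ne f$.

If $\partial E$ is of class $C^{1,1}$, extend its outer normal to a Lipschitz field $\xi$ with $|\xi|\le1$. Then
\[
P(E')\ge\int_{E'}\Div\xi\,dx\ge P(E)-\|\Div\xi\|_\infty|E\triangle E'|,
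\]
so $E$ is $\Lambda$-minimal. If $E$ is a polygon, cut off a convex corner along a chord at distance $r$ from the vertex. The perimeter decreases by a positive multiple of $r$, while the area changes by $O(r^2)$. Hence $E$ is not $\Lambda$-minimal for any $\Lambda$.
\end{proof}

\begin{remark}
{\rm Periodicity matters in Theorem \ref{exact}, because without boundary conditions the flux can leave the domain at no cost. Let $\Omega=(-1,1)^N$ and $f=\chi_{\{x_1>0\}}$. By \eqref{G1},
\[
G(f+\e x_1)=2^N\Big(1-\frac\e{\sqrt{1+\e^2}}\Big).
\]
The gain is of first order in $\e$, whereas the fidelity term is of order $\e^2$. So $f$ does not minimize $I$ for any $\lambda>0$.}
\end{remark}

\section{Appendix}

We now drop the convexity assumption.

\begin{theorem}\label{nonconvex}
Let $\Phi:\R\to[0,+\infty)$ be continuous and satisfy $(H_1)_p$. Then $\overline F$ is the functional $G$ associated, through \eqref{G} and \eqref{K}, with the convex envelope $\Phi^{**}$.
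\end{theorem}

\begin{proof}
The function $\Phi^{**}$ satisfies $(H_0)$ and $(H_1)_p$, and $\Phi^{**}\le\Phi$. Since $\overline F$ is lower semicontinuous, by Theorem \ref{main} it is enough to prove that
\[
\overline F(v)\le\int_\Omega\Phi^{**}(H(v))\,dx
\]
for every $v\in C^\infty(\Omega)\cap L^1(\Omega)$ with $H(v)\in L^p(\Omega)$.

Fix $\e>0$. The number $\Phi^{**}(s)$ is the infimum of $\int_0^1\Phi(s+\psi(t))\,dt$ over all smooth $1$-periodic functions $\psi$ with zero mean. By continuity and Vitali's covering theorem, there are finitely many disjoint open cubes $Q_i\subset\subset\Omega$, and functions $\psi_i$ of this kind, such that
\[
\int_0^1\Phi\big(H(v)(x)+\psi_i(t)\big)dt<\Phi^{**}(H(v)(x))+\e\quad\text{for }x\in Q_i,
\]
and $\int_{\Omega\setminus\bigcup_iQ_i}\Phi(H(v))\,dx<\e$.

Let $\Psi_i$ be $1$-periodic with $\Psi_i''=\psi_i$, let $\varphi_i\in C_c^\infty(Q_i;[0,1])$, and let $a:=DT(\nabla v)e_1\cdot e_1>0$. Define
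\[
v_n:=v+n^{-2}\sum_i\frac{\varphi_i(x)}{a(x)}\,\Psi_i(nx_1).
\]
Then $v_n-v\to0$ in $C^1$, and $H(v_n)-H(v)-\sum_i\varphi_i\,\psi_i(nx_1)\to0$ uniformly. Consequently
\[
\overline F(v)\le\lim_{n\to+\infty}F(v_n)\le\e+\sum_i\int_{Q_i}\int_0^1\Phi\big(H(v)(x)+\varphi_i(x)\psi_i(t)\big)\,dt\,dx.
\]
The conclusion follows by letting $\varphi_i\to\chi_{Q_i}$ and then $\e\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACM} L. Ambrosio, G. Crippa and S. Maniglia, Traces and fine properties of a $BD$ class of vector fields and applications, \emph{Ann. Fac. Sci. Toulouse Math.} 14 (2005), 527--561.

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AM} L. Ambrosio and S. Masnou, A direct variational approach to a problem arising in image reconstruction, \emph{Interfaces Free Bound.} 5 (2003), 63--81.

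\bibitem{ACMbook} F. Andreu-Vaillo, V. Caselles and J. M. Maz\'on, \emph{Parabolic Quasilinear Equations Minimizing Linear Growth Functionals}, Birkh\"auser, 2004.

\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl.} 135 (1983), 293--318.

\bibitem{BC} Ph. B\'enilan and M. G. Crandall, Completely accretive operators, in \emph{Semigroup Theory and Evolution Equations (Delft, 1989)}, Dekker, 1991, 41--75.

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992), 581--597.

\bibitem{BLC} C. Brito-Loeza and K. Chen, Multigrid algorithm for high order denoising, \emph{SIAM J. Imaging Sci.} 3 (2010), 363--389.

\bibitem{CF} G.-Q. Chen and H. Frid, Divergence-measure fields and hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 89--118.

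\bibitem{CoF} P. Concus and R. Finn, On capillary free surfaces in a gravitational field, \emph{Acta Math.} 132 (1974), 207--223.

\bibitem{CDC} G. Crasta and V. De Cicco, Anzellotti's pairing theory and the Gauss--Green theorem, \emph{Adv. Math.} 343 (2019), 935--970.

\bibitem{DTW} Q. Dai, N. S. Trudinger and X.-J. Wang, The mean curvature measure, \emph{J. Eur. Math. Soc.} 14 (2012), 779--800.

\bibitem{DFLM} G. Dal Maso, I. Fonseca, G. Leoni and M. Morini, A higher order model for image restoration: the one-dimensional case, \emph{SIAM J. Math. Anal.} 40 (2009), 2351--2391.

\bibitem{DGR} K. Deckelnick, H.-Ch. Grunau and M. R\"oger, Minimising a relaxed Willmore functional for graphs subject to boundary conditions, \emph{Interfaces Free Bound.} 19 (2017), 109--140.

\bibitem{FM} I. Fonseca and S. M\"uller, Quasi-convex integrands and lower semicontinuity in $L^1$, \emph{SIAM J. Math. Anal.} 23 (1992), 1081--1098.

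\bibitem{Ge} C. Gerhardt, Global regularity of the solutions to the capillarity problem, \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) 3 (1976), 157--175.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{Ko} N. Korevaar, An easy proof of the interior gradient bound for solutions to the prescribed mean curvature equation, \emph{Proc. Sympos. Pure Math.} 45, Part 2 (1986), 81--89.

\bibitem{LC} G. P. Leonardi and G. E. Comi, The prescribed mean curvature measure equation in non-parametric form, arXiv:2302.10592.

\bibitem{MS} D. Mucci and A. Saracco, Bounded variation and relaxed curvature of surfaces, arXiv:1807.09576.

\bibitem{MGKR} M. Myllykoski, R. Glowinski, T. K\"arkk\"ainen and T. Rossi, A new augmented Lagrangian approach for $L^1$-mean curvature image denoising, \emph{SIAM J. Imaging Sci.} 8 (2015), 95--125.

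\bibitem{ROF} L. I. Rudin, S. Osher and E. Fatemi, Nonlinear total variation based noise removal algorithms, \emph{Phys. D} 60 (1992), 259--268.

\bibitem{ZC} W. Zhu and T. Chan, Image denoising using mean curvature of image surface, \emph{SIAM J. Imaging Sci.} 5 (2012), 1--32.

\bibitem{ZTC} W. Zhu, X.-C. Tai and T. Chan, Augmented Lagrangian method for a mean curvature based image denoising model, \emph{Inverse Probl. Imaging} 7 (2013), 1409--1432.

\end{thebibliography}

\end{document}
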